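\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\title[Small points on random hypersurfaces]{Small rational points on random hypersurfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
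Poonen and Voloch conjecture that almost no hypersurface of degree $d>n+1$ in $\PP^n$ has a rational point. We prove unconditionally that, for large $d$, almost no such hypersurface of height at most $A$ has a rational point of height at most $A^{(d-n)^2/6-\varepsilon d^2}$, and that the proportion of exceptions is $A^{-1+o(1)}$. A bound for the average number of points cannot give an exponent beyond $(d+1)/2$. For plane curves we reach the height at which there are as many points as curves. Points of larger height are not excluded, and the conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $d,n\geq 2$ and write $N=N_{d,n}=\binom{n+d}{d}$. A hypersurface $V\subset\PP^n$ of degree $d$ over $\Q$ has a primitive coefficient vector in $\Z^N$, unique up to sign. Let $\V_{d,n}(A)$ be the set of hypersurfaces for which this vector has Euclidean norm at most $A$, so that $\#\V_{d,n}(A)\asymp A^N$. If $x\in\PP^n(\Q)$ has primitive coordinates $\x$, we put $H(x)=\max_i|x_i|$. We write $\mathfrak{m}(V)$ for the least height of a point of $V(\Q)$, with $\mathfrak{m}(V)=\infty$ if there is none. This article is concerned with the size of
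\[
S_{d,n}(A,B)=\#\{V\in\V_{d,n}(A):\mathfrak{m}(V)\leq B\}.
\]

The conjecture of Poonen and Voloch \cite[Conjecture 2.2]{PV} has two halves. The Fano half asserts that for $d\leq n$ almost every hypersurface satisfies the Hasse principle. It was proved by Browning, Le Boudec and Sawin \cite{BLS} for $(d,n)\neq(3,3)$, and by Browning and Zanoli \cite{BZ} for cubic surfaces. Together with a lower bound of Le Boudec \cite{LB}, these works show that, conics aside, $\mathfrak{m}(V)$ has size about $A^{1/(n+1-d)}$ for a typical everywhere locally soluble $V$.

The other half asserts that for $d>n+1$ almost every hypersurface has $\mathfrak{m}(V)=\infty$. To our knowledge it is open for every such pair $(d,n)$ with $n\geq2$. For hyperelliptic curves one can appeal to orbit parametrisations. Bhargava \cite{Bh} shows in this way that most hyperelliptic curves of large genus have no rational point, and Laga and Thorne \cite{LT} show that almost no odd hyperelliptic Jacobian has a non-zero point of small height. No such tool is available for general hypersurfaces. In the boundary case $d=n+1$, the average number of rational points on quartic surfaces has been studied by Zanoli \cite{Za}.

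The obvious way to bound $S_{d,n}(A,B)$ is to count pairs $(V,x)$ with $x\in V(\Q)$ and $H(x)\leq B$. However, there are $\gg A^{N-d-1}$ hypersurfaces containing a fixed rational line, and each of them has $\gg B^2$ points. This count is therefore useless once $B$ exceeds $A^{(d+1)/2}$. Our main result gives an exponent that is quadratic in $d$.

\begin{theorem}\label{Theorem main}
Let $\varepsilon>0$, let $d$ be sufficiently large in terms of $\varepsilon$, and let $2\leq n<d$. Then, as $A\to\infty$, we have
\[
S_{d,n}(A,B)=A^{N-1+o(1)},
\]
uniformly for $1\leq B\leq A^{(d-n)^2/6-\varepsilon d^2}$.
\end{theorem}

The hypersurfaces through $(1:0:\dots:0)$ already number $\gg A^{N-1}$. Thus all the points in this range together account for no more hypersurfaces than a single point does, up to a factor $A^{o(1)}$. Taking $\varepsilon=1/200$ gives the following statement.

\begin{corollary}
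There is an absolute constant $d_0$ such that, if $n\geq 2$ and $d\geq\max\{d_0,20n\}$, then $\mathfrak{m}(V)>A^{d^2/7}$ for all but a proportion $A^{-1+o(1)}$ of the $V\in\V_{d,n}(A)$.
\end{corollary}

For these pairs $(d,n)$, the conjecture of Poonen and Voloch would therefore follow from a search bound $\mathfrak{m}(V)\leq A^{d^2/7}$ for soluble $V\in\V_{d,n}(A)$, even one with $o(A^N)$ exceptions. For plane curves we can be more precise.

\begin{theorem}\label{Theorem plane}
Let $n=2$ and let $d$ be sufficiently large. For all $B\geq1$ we have
\[
S_{d,2}(A,B)\ll A^{N-1+o(1)}+B^3.
\]
In particular, almost no plane curve has a rational point of height $o(A^{N/3})$.
\end{theorem}

At $B=A^{N_{d,2}/3}$ there are as many points in the plane as there are curves, so an argument that charges at least one curve to every point must stop there. Since $N_{d,2}/3\sim d^2/6$, and since a point on a plane section of $V$ is a point of $V$, improving the constant $1/6$ in any fixed dimension would require passing this threshold.

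Theorem~\ref{Theorem main} is empty when $d$ is close to $n$. The same tools give a quick proof of the following bound, which reaches the limit of the first moment in every non-Fano case.

\begin{theorem}\label{Theorem boundary}
Let $n\geq 2$ and $d\geq n+1$. For all $B\geq 1$ we have
\[
S_{d,n}(A,B)\leq A^{N+o(1)}\left(\frac1A+\frac{B^2}{A^{d+1}}\right).
\]
\end{theorem}

These results fall short of the conjecture of Poonen and Voloch. They say nothing about points of larger height, and so they do not exhibit any failure of the Hasse principle.

The proof of Theorem~\ref{Theorem main} measures how special a point is by the number of values that forms of height at most $A$ take at it. We count the points with few values by the argument of Gallagher's larger sieve \cite{Ga}, using the coordinates of the point as moduli. The remaining points are so special that every hypersurface of height at most $A$ through one of them contains a curve, and we count the curves instead. The use of resultants to construct these curves is borrowed from the criteria of Gelfond and Philippon \cite{Ph} in transcendence theory.

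\section{Roadmap of the proof}\label{Section roadmap}

Throughout, implied constants may depend on $d$ and $n$, and $A$ is large in terms of $d$ and $n$. We put $\cL=A^{1/\log\log A}$ and write $X\lesssim Y$ if $X\leq\cL^{O(1)}Y$. Thus $\log A\lesssim1$, and a non-zero integer of size $A^{O(1)}$ has $\lesssim 1$ divisors. Unless stated otherwise, polynomials have integer coefficients and irreducibility is meant over $\Z$. The height $|g|$ of a polynomial is the largest modulus of a coefficient. We let $\nu(e)=\binom{e+2}{2}$ for $e\geq0$, and $\nu(e)=0$ for $e<0$.

For an integer vector $\z$ of any length, an integer $e\geq0$ and a real $T\geq1$, we introduce the value set
\[
W_e(\z,T)=\{g(\z): g \text{ a form of degree } e,\ |g|\leq T\},
\]
where $g=0$ is allowed. We let $w_e(\z,T)$ be its cardinality, and we omit $T$ when $T=A$.

Let $c$ be a large constant depending on $d$ and $n$. We call $\y=(y_0,\dots,y_n)\in\Z^{n+1}$ \emph{normalised} if
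\[
0<|y_j|\leq\cL^c|y_0|\quad\text{and}\quad\gcd(y_0,y_j)=1
\]
for $1\leq j\leq n$. Let $\cN(B)$ be the set of normalised vectors with $B/2<|y_0|\leq B$, and let $\cF$ be the set of forms of degree $d$ in $n+1$ variables with height at most $\cL^cA$. In Section~\ref{Section tools} we check that for $B\leq A^{d^2}$ we have
\begin{equation}\label{Reduction}
S_{d,n}(A,B)\lesssim\max_{1\leq B'\leq B}\#\{f\in\cF: f(\y)=0\text{ for some }\y\in\cN(B')\},
\end{equation}
and that
\begin{equation}\label{Probability}
\#\{f\in\cF:f(\y)=0\}\lesssim\frac{A^N}{w_d(\y)}.
\end{equation}

In the rest of this section, and in Sections~\ref{Section values} and \ref{Section curves}, we assume the hypotheses of Theorem~\ref{Theorem main}. We set
\[
\gamma=1-\frac nd,\qquad K=\frac{10}{\gamma},\qquad D=\left(\frac d2\right)^{1/2},\qquad B=A^{\theta},
\]
so that
\begin{equation}\label{Range}
0\leq\theta\leq\left(\frac{\gamma^2}{6}-\varepsilon\right)d^2.
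\end{equation}
In particular $\gamma^2\geq6\varepsilon$. Hence $K$ is bounded in terms of $\varepsilon$, and we may take $d$ large in terms of $K$.

Let $I=\{0,\dots,4d\}^{n-1}$. To $\y\in\cN(B)$ and $\lambda=(\lambda_2,\dots,\lambda_n)\in I$ we attach the plane projection
\[
\z_\lambda=(y_0,\ y_1,\ \lambda_2y_2+\dots+\lambda_ny_n).
\]

\begin{definition}
A vector $\y\in\cN(B)$ is \emph{exceptional} if $B\geq A^{d/K}$ and if, for every $\lambda\in I$, there is an irreducible ternary form $g_\lambda$ with
\[
g_\lambda(\z_\lambda)=0,\qquad\deg g_\lambda\leq D,\qquad|g_\lambda|\leq\min\{\cL A,\ B^{3K/d^2}\}.
\]
\end{definition}

The first ingredient says that the first moment behaves well once the exceptional vectors are removed.

\begin{proposition}\label{Proposition 1}
We have
\[
\sum_{\substack{\y\in\cN(B)\\ \y\text{ not exceptional}}}\frac1{w_d(\y)}\lesssim\frac1A.
\]
\end{proposition}

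The second says that the exceptional vectors, however numerous, lie on few hypersurfaces.

\begin{proposition}\label{Proposition 2}
The number of $f\in\cF$ vanishing at some exceptional $\y\in\cN(B)$ is $\lesssim A^{N-d-1}$.
\end{proposition}

These are established in Sections~\ref{Section values} and \ref{Section curves} respectively. Theorems~\ref{Theorem plane} and \ref{Theorem boundary} are proved in Section~\ref{Section last}.

\begin{proof}[Proof of Theorem~\ref{Theorem main}]
The lower bound was noted in the introduction. By \eqref{Probability} and Propositions~\ref{Proposition 1} and \ref{Proposition 2}, each cardinality on the right of \eqref{Reduction} is $\lesssim A^{N-1}+A^{N-d-1}$. This gives the upper bound.
\end{proof}

\section{Tools for counting values}\label{Section tools}

We use freely Gelfond's inequality $|gh|\asymp|g||h|$ for polynomials of bounded degree in a bounded number of variables (see \cite[\S1.6]{BG}).

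\subsection{Kernels and images}

\begin{lemma}\label{Lemma kernel}
Let $\phi$ be a homomorphism from $\Z^m$ to an abelian group. For $T\geq 1$, let $w(T)$ be the number of values of $\phi$ on $\Z^m\cap[-T,T]^m$, and let $k(T)$ be the number of its zeros there. For $L\geq1$ we have
\[
w(LT)\ll_m L^mw(T)\quad\text{and}\quad k(T)w(T)\asymp_m T^m.
\]
\end{lemma}

\begin{proof}
The box $[-LT,LT]^m$ is covered by $O_m(L^m)$ integer translates of $[-T,T]^m$, which gives the first bound. Next, choose a preimage in $[-T,T]^m$ for each value. The sums of these preimages with the zeros are distinct and lie in $[-2T,2T]^m$, so $k(T)w(T)\ll_m T^m$. Finally, some value is taken at least $T^m/w(T)$ times on $\Z^m\cap[0,T]^m$, and taking differences yields $k(T)\geq T^m/w(T)$.
\end{proof}

This proves \eqref{Probability}. It also shows that if the coordinates of $\z$ are linear forms in $\y$ with bounded coefficients, then
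\begin{equation}\label{Projection}
w_e(\z,T)\ll w_e(\y)\qquad(e\leq d,\ T\leq A).
\end{equation}

\subsection{The choice of coordinates}

\begin{lemma}\label{Lemma coordinates}
Let $x\in\PP^n(\Q)$ have primitive coordinates $\x$ and height at most $A^{d^2}$. There is a non-singular integer matrix $M$, with entries $\lesssim1$, such that $\y=M\x$ is normalised and $|y_0|=H(x)$.
\end{lemma}

\begin{proof}
Let the first row of $M$ select a coordinate $y_0$ of $\x$ of largest modulus. For $q\mid y_0$, the vectors $\mathbf{a}$ with $q\mid\mathbf{a}\cdot\x$ form a sublattice of $\Z^{n+1}$ of index $q$. Its successive minima are at least $1$, so it has $L^{n+1}/q+O(L^n)$ points in $[0,L]^{n+1}$, uniformly in $q$ and $L\geq1$ (see \cite[Theorem 1.3]{BW}). By M\"obius inversion, the number of $\mathbf{a}$ in this cube with $\gcd(\mathbf{a}\cdot\x,y_0)=1$ is
\[
\frac{\varphi(|y_0|)}{|y_0|}L^{n+1}+O(\tau(|y_0|)L^n).
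\]
For a suitable $L\lesssim 1$ this exceeds any fixed multiple of $L^n$. We can thus choose the other rows successively among these vectors, avoiding the hyperplane $\mathbf{a}\cdot\x=0$ and the span of the earlier rows.
\end{proof}

If the form defining $V\in\V_{d,n}(A)$ vanishes at $\x$, then its composition with the adjugate of $M$ lies in $\cF$ and vanishes at $\y$. This composition and $M$ determine $V$. There are $\lesssim1$ matrices $M$ and $\lesssim1$ dyadic ranges for $|y_0|$, so \eqref{Reduction} follows.

\subsection{Residue classes}

The next lemma is an arithmetic version of the classical inequality between the Hilbert function of a curve and that of a hyperplane section.

\begin{lemma}\label{Lemma digits}
Let $q$ be a non-zero integer coprime to some coordinate of $\z$. If $W_e(\z)$ meets $r$ residue classes modulo $q$, then for $k\geq0$ we have
\[
w_{e+k}((\z,q))\geq r^kw_e(\z).
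\]
\end{lemma}

\begin{proof}
Let $b$ be such a coordinate, and let $R\subset W_e(\z)$ represent the $r$ classes. The integers
\[
c_0b^k+c_1b^{k-1}q+\dots+c_{k-1}bq^{k-1}+c_kq^k,
\]
with $c_0,\dots,c_{k-1}\in R$ and $c_k\in W_e(\z)$, lie in $W_{e+k}((\z,q))$. They are distinct, since one recovers $c_0,c_1,\dots$ in turn by reducing modulo $q$, subtracting, and dividing by $q$.
\end{proof}

Taking $\z=(y_1)$, $q=y_0$ and $e=0$, we find that every $\y\in\cN(B)$ satisfies
\begin{equation}\label{Binary}
w_k((y_0,y_1))\gg A\min\{A,B\}^k\qquad(k\leq d).
\end{equation}

Lemma~\ref{Lemma digits} shows that few values force few residue classes. The larger sieve shows that this can only happen for few moduli.

\begin{lemma}\label{Lemma sieve}
Let $W$ be a set of integers of size $A^{O(1)}$, and let $0<r\leq\#W/2$. The number of non-zero integers $q$ such that $W$ meets at most $r$ classes modulo $q$ is $\lesssim r$.
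\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, any such $q$ divides $a-b$ for at least $(\#W)^2/r-\#W\geq(\#W)^2/2r$ ordered pairs of distinct $a,b\in W$. Each difference $a-b$ has $\lesssim1$ divisors.
\end{proof}

\subsection{Resultants}

\begin{lemma}\label{Lemma resultant}
Let $P_1,P_2\in\Z[s,t]$ be non-zero, of degree at most $d$ and height at most $T$, and without a non-constant common factor. If both vanish at $(u,v)\in\Q^2$, then the denominator of $u$ is $\ll T^{2d}$.
\end{lemma}

\begin{proof}
If some $P_i$ does not involve $t$, call it $R$. Otherwise let $R$ be the resultant of $P_1$ and $P_2$ with respect to $t$. In both cases $R\in\Z[s]$ is non-zero, has height $\ll T^{2d}$ and vanishes at $u$. The denominator of $u$ divides its leading coefficient.
\end{proof}

\section{The value set is rarely small}\label{Section values}

In this section we prove Proposition~\ref{Proposition 1}. If $B\leq A$, then \eqref{Binary} gives $w_d(\y)\gg AB^d$, while $\#\cN(B)\lesssim B^{n+1}\leq B^d$. This settles that case, and we assume henceforth that $B>A$.

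\subsection{A general bound}

\begin{lemma}\label{Lemma general}
For $Q\geq1$, the number of $\y\in\cN(B)$ with $w_d(\y)\leq Q$ is $\lesssim B^4Q^{1-\gamma/2}$.
\end{lemma}

\begin{proof}
Put $e=\lfloor\gamma d/6\rfloor$. Consider vectors $\z$ consisting of $y_0,y_1$ and $i$ further coordinates of $\y$. Call $\z$ a \emph{base} if, for every remaining coordinate $y_j$, the set $W_{(i+1)e}(\z)$ meets at most $w_{(i+1)e}(\z)/2$ classes modulo $y_j$.

We claim that there is a base with $i\leq2$. Start with $\z=(y_0,y_1)$, for which $w_e(\z)\gg A^e$ by \eqref{Binary}. If $\z$ is not a base, adjoin a coordinate $y_j$ violating the condition. Since $y_j$ is coprime to $y_0$, Lemma~\ref{Lemma digits} gives
\[
w_{(i+2)e}((\z,y_j))\gg w_{(i+1)e}(\z)^e.
\]
After two such steps we have $w_{3e}(\z)\gg A^{e^3}$. As $e^3>d^2+1$, this exceeds $2|y_j|$ for every $j$, and $\z$ is then a base.

There are $\lesssim B^4$ possibilities for the base and the positions of its coordinates. Fix one. If $W_{(i+1)e}(\z)$ meets $r_j$ classes modulo a remaining coordinate $y_j$, then Lemma~\ref{Lemma digits} gives $r_j^{d-3e}\leq Q$. By Lemma~\ref{Lemma sieve} there are $\lesssim Q^{1/(d-3e)}$ possibilities for $y_j$. It remains to note that
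\[
\frac n{d-3e}\leq\frac{1-\gamma}{1-\gamma/2}\leq1-\frac\gamma2.\qedhere
\]
\end{proof}

Summing over dyadic ranges of $w_d(\y)$, we deduce that
\begin{equation}\label{Many values}
\sum_{\substack{\y\in\cN(B)\\ w_d(\y)\geq B^K}}\frac1{w_d(\y)}\lesssim B^{4-K\gamma/2}=\frac1B\leq\frac1A.
\end{equation}

\subsection{Plane projections}

Put $T=\min\{A,B^{1/(3d)}\}$ and let $\z=\z_\lambda$. Call \emph{relation} a non-zero ternary form of degree at most $d$ and height at most $T$ that vanishes at $\z$. Every relation has an irreducible factor of height $\ll T$ vanishing at $\z$. Two such factors agree up to sign, for otherwise Lemma~\ref{Lemma resultant} with $u=y_1/y_0$ would give $B\ll T^{2d}\leq B^{2/3}$.

Hence, if there are relations, they are all multiples of one irreducible form $g$ with $g(\z)=0$ and $|g|\ll T$. We then put $\delta(\z)=\deg g$. If there are none, we put $\delta(\z)=d+1$ and $|g|=1$. Write $\delta=\delta(\z)$. For $e\leq d$, the number of forms of degree $e$ and height at most $T$ vanishing at $\z$ is $\ll(T/|g|)^{\nu(e-\delta)}$. Lemma~\ref{Lemma kernel} therefore gives
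\begin{equation}\label{Hilbert}
w_e(\z,T)\gg T^{\nu(e)-\nu(e-\delta)}|g|^{\nu(e-\delta)}.
\end{equation}
We record that
\begin{equation}\label{Exponent}
\nu(e)-\nu(e-\delta)\geq\frac{e\min\{\delta,e+1\}}2,
\end{equation}
since the left-hand side equals $\delta(2e+3-\delta)/2$ for $\delta\leq e+1$.

\begin{lemma}\label{Lemma projection}
If $\y\in\cN(B)$ is not exceptional and $w_d(\y)<B^K$, then $\delta(\z_\lambda)>D$ for some $\lambda\in I$, and $T=A$.
\end{lemma}

\begin{proof}
By \eqref{Binary} we have $B^K\gg A^{d+1}$, so that $B\geq A^{d/K}$. If $\delta(\z_\lambda)\leq D$, then $\nu(d-\delta)\geq2d^2/5$. In this case \eqref{Projection} and \eqref{Hilbert} give $|g|\ll B^{5K/(2d^2)}$, and we also have $|g|\ll A$. If this held for every $\lambda$, then $\y$ would be exceptional.

So $\delta(\z_\lambda)>D$ for some $\lambda$, and then \eqref{Hilbert} and \eqref{Exponent} give $T^{dD/2}\ll B^K$. As $D>12K$, this rules out $T=B^{1/(3d)}$.
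\end{proof}

\subsection{Proof of the first moment bound}

We use the following theorem of Heath-Brown \cite[Theorem 3]{HB}. For any $\eta>0$, an irreducible ternary form of degree $\delta$ has $O_{\delta,\eta}(X^{2/\delta+\eta})$ primitive zeros in $[-X,X]^3$, uniformly in its coefficients.

\begin{proof}[Proof of Proposition~\ref{Proposition 1}]
By \eqref{Many values} and Lemma~\ref{Lemma projection} we may assume that $T=A$. It suffices to bound the contribution $\Sigma$ of the $\y$ with
\[
\delta(\z_\lambda)=\delta\quad\text{and}\quad Q/2<w_d(\y)\leq Q,
\]
for given $\lambda\in I$, $D<\delta\leq d+1$ and $Q\leq B^K$. By \eqref{Projection} and \eqref{Hilbert} we may assume that $Q\gg A^m$, where $m=\delta(2d+3-\delta)/2$.

Fix $\z=\z_\lambda$ and put $e=\lceil d^{3/4}\rceil$. For $j\geq2$, Lemma~\ref{Lemma digits} and \eqref{Projection} show that $W_e(\z)$ meets $\ll Q^{1/(d-e)}\leq A^{Kd}$ classes modulo $y_j$. On the other hand $w_e(\z)\gg A^{eD/2}$ by \eqref{Hilbert} and \eqref{Exponent}, and $eD/2>Kd+1$. Thus Lemma~\ref{Lemma sieve} applies, and there are $\lesssim Q^{1/(d-e)}$ possibilities for each $y_j$. If $Z$ denotes the number of possibilities for $\z$, we obtain
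\[
\Sigma\lesssim ZQ^{-\gamma'}\ll ZA^{-\gamma'm},\qquad\text{where }\ \gamma'=1-\frac n{d-e}\geq\gamma-2d^{-1/4}.
\]

Suppose first that $\delta\geq(\gamma-\varepsilon)d$. We use the trivial bound $Z\lesssim B^3$. Since $m\geq\delta d/2$, we have $\gamma'm\geq(\gamma^2/2-\varepsilon)d^2$. By \eqref{Range} this is at least $3\theta+1$, so $\Sigma\lesssim1/A$.

Suppose next that $D<\delta<(\gamma-\varepsilon)d$. There are $\ll A^{\nu(\delta)}$ possibilities for $g$, so Heath-Brown's theorem with $\eta=1/d^2$ gives $Z\lesssim A^{\nu(\delta)+1}B^{2/\delta}$. Using $2\theta\leq\gamma d^2/3$, we find that
\[
\gamma'm-\nu(\delta)-1-\frac{2\theta}\delta\geq\delta\left(\gamma'd-4-\delta-\frac{\gamma d^2}{3\delta^2}\right).
\]
The function $\delta+\gamma d^2/(3\delta^2)$ is convex. It equals $D+2\gamma d/3$ at $\delta=D$, and $(\gamma-\varepsilon)d+O_\varepsilon(1)$ at $\delta=(\gamma-\varepsilon)d$, with an implied constant independent of $d$ and $n$. Since $\varepsilon\leq\gamma/6$, it is at most $(\gamma-\varepsilon/2)d$ throughout our range. The right-hand side above is therefore at least $\delta(\varepsilon d/2-2d^{3/4}-4)\geq1$, and again $\Sigma\lesssim1/A$.
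\end{proof}

\section{Exceptional points lie on curves}\label{Section curves}

We turn to Proposition~\ref{Proposition 2}. Let $\y\in\cN(B)$ be exceptional and put $G=B^{3K/d^2}$. Since $A\leq B^{K/d}$ and $d$ is large in terms of $K$, we have
\begin{equation}\label{Room}
G^{4dD}\leq B^{1/2}\quad\text{and}\quad(AG^{3d})^D\leq B^{1/2}.
\end{equation}
Write $\z_\lambda=y_0\cdot(1,u,v_\lambda)$, and note that $u=y_1/y_0$ has denominator greater than $B/2$. The polynomial $P_\lambda(s,t)=g_\lambda(1,s,t)$ is irreducible and vanishes at $(u,v_\lambda)$. When $\lambda$ is the basis vector of index $j\in\{2,\dots,n\}$, we replace the subscript $\lambda$ by $j$.

\subsection{Construction of the curve}

The polynomial $P_\lambda$ involves $t$, because its height is smaller than the denominator of $u$. By Lemma~\ref{Lemma resultant} and \eqref{Room}, $\partial P_\lambda/\partial t$ does not vanish at $(u,v_\lambda)$. There is thus a unique power series $\xi_\lambda\in\Q[[s-u]]$ with
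\[
P_\lambda(s,\xi_\lambda)=0\quad\text{and}\quad\xi_\lambda(u)=v_\lambda.
\]
We show that these plane branches are the projections of a single branch in $\PP^n$.

\begin{lemma}\label{Lemma branch}
We have $\xi_\lambda=\lambda_2\xi_2+\dots+\lambda_n\xi_n$ for all $\lambda\in I$. The field $F=\Q(s,\xi_2,\dots,\xi_n)$ has degree at most $D$ over $\Q(s)$, and $F=\Q(s,\xi_\lambda)$ for at least three quarters of the $\lambda\in I$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu,\lambda+\mu\in I$. The resultant of $P_\lambda(s,t')$ and $P_\mu(s,t-t')$ with respect to $t'$ is non-zero, has degree at most $D^2\leq d$ and height $\ll G^{2D}$, and vanishes at $(s,\xi_\lambda+\xi_\mu)$. One of its irreducible factors has the same properties, and so vanishes at $(u,v_{\lambda+\mu})$. By Lemma~\ref{Lemma resultant} and \eqref{Room}, this factor is $\pm P_{\lambda+\mu}$. Uniqueness now gives $\xi_{\lambda+\mu}=\xi_\lambda+\xi_\mu$, and the first assertion follows.

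Two distinct $\Q(s)$-embeddings of $F$ into $\overline{\Q(s)}$ agree on $\xi_\lambda$ for a proportion at most $1/(4d+1)$ of the $\lambda\in I$. A set of at most $D+1$ embeddings contains at most $d$ pairs, so it is separated by $\xi_\lambda$ for at least three quarters of the $\lambda$. As $\xi_\lambda$ has at most $D$ conjugates, the other assertions follow.
\end{proof}

\subsection{A common denominator}

Let $a_\lambda\in\Z[s]$ be the leading coefficient of $P_\lambda$ as a polynomial in $t$, and let $a$ be a least common multiple of $a_2,\dots,a_n$ in $\Z[s]$. The trivial bound $|a|\ll G^{n-1}$ is too weak when $n$ is comparable to $d$.

\begin{lemma}\label{Lemma denominator}
We have $|a|\ll G^2$.
\end{lemma}

\begin{proof}
Let $\pi$ be a prime element of $\Z[s]$, and extend the valuation $\operatorname{ord}=\operatorname{ord}_\pi$ to $\overline{\Q(s)}$. For each embedding $\sigma$ of $F$ put
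\[
h_\sigma=\max\{0,-\operatorname{ord}(\sigma\xi_2),\dots,-\operatorname{ord}(\sigma\xi_n)\}.
\]
By Gauss's lemma, $\operatorname{ord}(a_\lambda)$ is the sum of $\max\{0,-\operatorname{ord}(\xi')\}$ over the conjugates $\xi'$ of $\xi_\lambda$. In particular $\operatorname{ord}(a)\leq\sum_\sigma h_\sigma$.

Put $b=(4d)!$, and suppose that $h_\sigma=-\operatorname{ord}(\sigma\xi_j)>0$. Once the other coordinates of $\lambda$ are fixed, at most one value of $\lambda_j$ gives $\operatorname{ord}(\sigma\xi_\lambda)>\operatorname{ord}(b)-h_\sigma$, since the difference of two values divides $b$. There are at most $D$ embeddings, so this inequality holds for some such $\sigma$ for at most a quarter of the $\lambda\in I$. By Lemma~\ref{Lemma branch}, at least half of the $\lambda$ avoid it and also satisfy $F=\Q(s,\xi_\lambda)$. For these we have
\[
\operatorname{ord}(a_\lambda)\geq\sum_\sigma h_\sigma-D\operatorname{ord}(b).
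\]
Therefore
\[
\operatorname{ord}_\pi(a)\leq D\operatorname{ord}_\pi(b)+\frac2{\#I}\sum_{\lambda\in I}\operatorname{ord}_\pi(a_\lambda).
\]
The Mahler measure $\mathrm{M}$ is multiplicative, is at least $1$ on non-zero elements of $\Z[s]$, and is comparable to the height in bounded degree. Multiplying by $\log\mathrm{M}(\pi)$ and summing over $\pi$ up to sign, we get $\log\mathrm{M}(a)\leq2\log G+O(1)$.
\end{proof}

\begin{lemma}\label{Lemma contains}
If $f\in\cF$ and $f(\y)=0$, then $f(1,s,\xi_2,\dots,\xi_n)=0$.
\end{lemma}

\begin{proof}
The element $\psi=f(a,as,a\xi_2,\dots,a\xi_n)$ of $F$ is integral over $\Z[s]$, so its characteristic polynomial has coefficients in $\Z[s]$. As a power series, $\psi$ vanishes at $s=u$. Evaluating the characteristic equation there shows that the norm $\Phi\in\Z[s]$ of $\psi$ vanishes at $u$.

Let $s$ be a complex number of modulus $1$ with $a(s)\neq0$. Every root $t$ of $P_j(s,\cdot)$ satisfies $|a_j(s)t|\ll G$, and hence $|a(s)t|\ll G^3$ by Lemma~\ref{Lemma denominator}. Since $[F:\Q(s)]\leq D$, we get $|\Phi(s)|\lesssim(AG^{3d})^D$ on the unit circle. By Cauchy's formula and \eqref{Room}, $\Phi$ has height $\lesssim B^{1/2}$. This is smaller than the denominator of its root $u$, so $\Phi=0$ and $\psi=0$.
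\end{proof}

\subsection{Counting the curves}

\begin{proof}[Proof of Proposition~\ref{Proposition 2}]
The forms $g_2,\dots,g_n$ leave $O(1)$ possibilities for the tuple $(\xi_2,\dots,\xi_n)$, viewed in $\overline{\Q(s)}$. Fix such a tuple and consider the homomorphism
\[
\phi:f\longmapsto f(1,s,\xi_2,\dots,\xi_n)
\]
on forms of degree $d$. By Lemma~\ref{Lemma contains}, it suffices to count its zeros in $\cF$ and then sum over $g_2,\dots,g_n$.

Let $R=\max_j|g_j|$, and let the maximum be attained by $g_j$, of degree $\delta$. A form in the three variables of indices $0,1,j$ lies in the kernel of $\phi$ only if it is a multiple of $g_j$. Since $R\leq\cL A$, there are $\lesssim(A/R)^{\nu(d-\delta)}$ such multiples of height at most $A$. By Lemma~\ref{Lemma kernel}, the number of values of $\phi$ on forms of height at most $A$ is thus
\[
\gtrsim A^{\nu(d)-\nu(d-\delta)}R^{\nu(d-\delta)}\geq A^{d+1}R^{2d^2/5}.
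\]
A second application of Lemma~\ref{Lemma kernel} shows that $\phi$ has $\lesssim A^{N-d-1}R^{-2d^2/5}$ zeros in $\cF$.

The forms $g_2,\dots,g_n$ have at most $(n-1)\nu(\lfloor D\rfloor)\leq d^2/3$ coefficients in all. So there are $\ll R^{d^2/3}$ choices for them with heights at most $R$, and a dyadic summation over $R$ completes the proof.
\end{proof}

\section{Plane curves and the boundary case}\label{Section last}

\begin{proof}[Proof of Theorem~\ref{Theorem plane}]
Theorem~\ref{Theorem main} deals with the curves having a point of height at most $A^{5d}$. By Gelfond's inequality, the reducible curves number $\ll A^{\nu(d-1)}\log A\ll A^{N-1}$.

Suppose that a point $x$ lies on two distinct irreducible curves in $\V_{d,2}(A)$, and say $|x_0|=H(x)$. By Lemma~\ref{Lemma resultant}, the denominators of $x_1/x_0$ and $x_2/x_0$ are $\ll A^{2d}$, whence $H(x)\ll A^{4d}$. So each of the $O(B^3)$ points with $A^{5d}<H(x)\leq B$ lies on at most one irreducible curve in $\V_{d,2}(A)$.
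\end{proof}

For Theorem~\ref{Theorem boundary} we sort points by the small linear forms vanishing at them, as is done in \cite{BLS,BZ,Za}. We use two facts from Schmidt \cite{Sch}. A primitive sublattice of $\Z^{n+1}$ has the same determinant as its orthogonal lattice, and there are $\ll\Delta^{n+1}$ primitive sublattices of determinant at most $\Delta$.

\begin{proof}[Proof of Theorem~\ref{Theorem boundary}]
We may assume that $B\leq A^d$, the bound being trivial otherwise. Let $\y\in\cN(B)$. The linear forms of height at most $A$ vanishing at $\y$ span a space of dimension $n-k$, for some $0\leq k\leq n$. Let $\Gamma$ be the lattice of integer vectors in this space and let $\Delta=\det\Gamma$, with $\Delta=1$ if $k=n$.

The successive minima of $\Gamma$ are $\ll A$. Hence $\Delta\ll A^n$, and $\Gamma$ has $\ll A^{n-k}/\Delta$ elements of height at most $A$. Lemma~\ref{Lemma kernel} gives $w_1(\y)\gg A^{k+1}\Delta$. The elements of $W_1(\y)$ have modulus $\lesssim A|y_0|$, so they meet $\gtrsim A^k\Delta$ classes modulo $y_0$. Lemma~\ref{Lemma digits} and \eqref{Projection} now yield
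\[
w_d(\y)\gtrsim A(A^k\Delta)^d.
\]

The primitive vector $\y$ lies in $\Gamma^\perp$, which has rank $k+1$. Given $\Gamma$, there are at most two choices for $\y$ if $k=0$, and $\lesssim B^{k+1}$ choices otherwise. Since $d\geq n+1$, Schmidt's count gives $\sum_\Gamma\Delta^{-d}\lesssim1$. Therefore
\[
\sum_{\y\in\cN(B)}\frac1{w_d(\y)}\lesssim\frac1A+\sum_{k=1}^n\frac{B^{k+1}}{A^{kd+1}}\ll\frac1A+\frac{B^2}{A^{d+1}},
\]
and the theorem follows from \eqref{Reduction} and \eqref{Probability}.
\end{proof}

\end{document}
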